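\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,bm,fullpage}
\usepackage[noend]{algorithmic}
\usepackage[ruled]{algorithm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\floatname{algorithm}{Mechanism}
\renewcommand{\algorithmicrequire}{\textbf{Input:}}
\renewcommand{\algorithmicensure}{\textbf{Output:}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bx}{{\bm x}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{An Improved Strategyproof Mechanism for\\ Two-Facility Location in General Metric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a randomized strategyproof mechanism that locates two facilities in an arbitrary metric space and approximates the optimal social cost within a factor of $10/3$. The ratio $4$ of Lu, Sun, Wang, and Zhu (2010) has been the best known for general metric spaces. Our bound also improves the ratio $11/3$ recently obtained by Ma and Peng for Ptolemaic spaces, such as the line and Euclidean spaces.

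The mechanism opens the first facility at a uniformly random agent and draws the second from a truncated proportional distribution. Its second stage alone can be manipulated. We show that this is unavoidable in a natural class of two-stage mechanisms: if the second stage is strategyproof by itself, then the ratio is at least $4$.
\end{abstract}

\section{Introduction}

Let $(M,d)$ be a metric space and let $N=\{1,\dots,n\}$ be a set of agents. A \emph{profile} is a vector $\bx=(x_1,\dots,x_n)\in M^n$, where $x_i$ is the private location of agent $i$. If facilities are opened at a set $F\subseteq M$, agent $i$ pays the distance $d(x_i,F)$ to the nearest one. The \emph{social cost} of $F$ and the optimal value are
\[
 \SC(\bx,F)=\sum_{i\in N}d(x_i,F), \qquad
 \OPT(\bx)=\inf\{\SC(\bx,F)\mid F\subseteq M,\ 1\le |F|\le 2\}.
\]
A \emph{randomized mechanism} $f$ for two-facility location maps each reported profile to a random set of at most two points. It is called \emph{strategyproof} if
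\[
 \bbE[d(x_i,f(\bx))]\le \bbE[d(x_i,f(y,\bx_{-i}))]
 \qquad (\bx\in M^n,\ i\in N,\ y\in M),
\]
where $(y,\bx_{-i})$ is obtained from $\bx$ by replacing $x_i$ with $y$. It has \emph{approximation ratio} at most $\rho$ if $\bbE[\SC(\bx,f(\bx))]\le\rho\,\OPT(\bx)$ for every $n$ and every $\bx\in M^n$.

This is one of the problems with which Procaccia and Tennenholtz~\cite{pt} began the study of approximate mechanism design without money. Deterministic strategyproof mechanisms perform poorly even on the line, where their best ratio is $n-2$~\cite{pt,ft}. Lu, Sun, Wang, and Zhu~\cite{lswz} showed that randomization gives a constant ratio in every metric space. Their \emph{Proportional mechanism} opens one facility at a uniformly random agent, and the other at an agent drawn with probability proportional to its distance from the first facility. It is strategyproof and has ratio $4$. On the other side, Lu, Wang, and Zhou~\cite{lwz} proved a lower bound of $1.045$.

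Both bounds were improved only recently, by Ma and Peng~\cite{mp}. By randomizing between the Proportional mechanism and a second mechanism, called Global Pair, they obtained the ratio $11/3$ in every \emph{Ptolemaic} metric space. This class contains all Euclidean spaces, but it does not contain the circle or the $\ell_1$-plane. To our knowledge, it has remained open whether the ratio $4$ can be improved in general metric spaces.

In this paper we answer this question affirmatively by giving a strategyproof mechanism with ratio at most $10/3$ in every metric space. The mechanism differs from the Proportional mechanism only in the distribution of the second facility. An agent at distance $c$ from the first facility is drawn with probability
\[
 \max\Bigl\{\mu c-\frac{1}{3n},\,0\Bigr\},
\]
where $\mu$ is chosen so that the probabilities sum to one.

To see the purpose of the truncation, consider a large cluster of agents together with a small group very far from it. The first facility almost always falls in the cluster. Although each agent of the cluster is close to it, there are so many of them that proportional sampling wastes the second facility on the cluster too often. The truncation removes their probability once the distant group is important enough.

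It also creates an incentive to lie. When another agent receives the first facility, an agent who moves its report by $\delta$ may gain as much as $\delta/(3n)$. However, the liar itself receives the first facility with probability $1/n$, and in that event it loses. We show that this loss covers all the gains. We also show that some such trade between the two stages is necessary. If the second facility is drawn by a symmetric rule that sees only the distances from the first one, and this rule is strategyproof for each fixed first agent, then the ratio is at least $4$.

Our analysis of the social cost follows the general plan of~\cite{lswz}, which splits the agents into two optimal clusters and conditions on the first facility. A similar plan is familiar from the analysis of $k$-means++~\cite{av}. All proofs below are self-contained. We do not determine the best possible ratio of a strategyproof mechanism. For our own mechanism, the exact worst-case ratio lies between $3.12$ and $10/3$.

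The mechanism and its analysis are given in Section~\ref{sec:mechanism}. The two lower bounds just mentioned are proved in Section~\ref{sec:lower}.

\section{A randomized mechanism for two facilities}\label{sec:mechanism}

This section describes the mechanism, proves that it is strategyproof, and bounds its approximation ratio. For a real number $t$ we write $t^+=\max\{t,0\}$.

\subsection{Framework}

All mechanisms in this paper have the form of Mechanism~\ref{mech:frame}. We call the agent $k$ chosen in the first step the \emph{anchor}.

\begin{algorithm}[h]
\caption{}\label{mech:frame}
\begin{algorithmic}
\REQUIRE{A reported profile $\bx\in M^n$.}
\ENSURE{A set of at most two facilities.}
\STATE{Choose $k\in N$ uniformly at random.}
\STATE{$c_j\leftarrow d(x_k,x_j)$ for $j\in N$.}
\IF{$c_j=0$ for all $j\in N$}
\RETURN{$\{x_k\}$}
\ENDIF
\STATE{Compute a probability distribution $p$ on $N$, and draw $j\in N$ with probability $p_j$.}
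\RETURN{$\{x_k,x_j\}$}
\end{algorithmic}
\end{algorithm}

The Proportional mechanism takes $p_j=c_j/\sum_{i}c_i$. Our mechanism, which we call the \emph{Truncated Proportional mechanism}, takes
\begin{equation}\label{eq:p}
 p_j=(\mu c_j-\theta)^+ \quad (j\in N), \qquad \theta=\frac{1}{3n},
\end{equation}
where $\mu>0$ is determined by
\begin{equation}\label{eq:mu}
 \sum_{j\in N}(\mu c_j-\theta)^+=1.
\end{equation}
The left-hand side of~\eqref{eq:mu} is continuous, nondecreasing, and unbounded in $\mu$. It vanishes at $\mu=0$ and is strictly increasing wherever it is positive. Hence $\mu$ exists and is unique. It equals the minimum over $m$ of $(1+m\theta)/S_m$, where $S_m$ is the sum of the $m$ largest distances $c_j$. Thus the mechanism needs $n$ distance evaluations and $O(n\log n)$ arithmetic operations.

We record two consequences of~\eqref{eq:p} and the triangle inequality:
\begin{align}
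 \mu c_j&\le p_j+\theta && (j\in N), \label{eq:floor}\\
 |p_i-p_j|&\le \mu\, d(x_i,x_j) && (i,j\in N). \label{eq:lip}
\end{align}

\subsection{Strategyproofness}

Throughout this subsection we fix a profile $\bx$, an agent $i$, and a false report $y\neq x_i$. Put $\delta=d(x_i,y)$ and
\[
 K=\{k\in N\setminus\{i\}\mid d(y,x_k)>d(x_i,x_k)>\delta\}.
\]
For $k\in N$, let $C_k$ and $C_k'$ be the expected costs of agent $i$, conditioned on the anchor being $k$, when it reports $x_i$ and $y$, respectively. Both costs are measured from the true location $x_i$. We first bound the gain when the anchor is another agent.

\begin{lemma}\label{lem:gain}
Let $k\ne i$. Then $C_k-C_k'\le\theta\delta$ if $k\in K$, and $C_k-C_k'\le 0$ otherwise.
\end{lemma}
\begin{proof}
Put $c=d(x_i,x_k)$ and $c'=d(y,x_k)$. If all agents other than $i$ are located at $x_k$, then $C_k=0$ and there is nothing to prove. Otherwise~\eqref{eq:p} and~\eqref{eq:mu} apply to both reports. Denote the resulting values by $\mu,p$ for the true report and by $\mu',p'$ for the false one. With $\gamma_j=\min\{c,d(x_i,x_j)\}$ we have
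\begin{equation}\label{eq:diff}
 C_k-C_k'=\sum_{j\ne i}(p_j-p_j')\gamma_j-p_i'\min\{c,\delta\}.
\end{equation}

If $c'\le c$, then $\mu'\ge\mu$ by~\eqref{eq:mu}. Hence $p_j'\ge p_j$ for all $j\ne i$, and~\eqref{eq:diff} is nonpositive.

Suppose that $c'>c$. Then $\mu'\le\mu$, and $p_j'\le p_j$ for all $j\ne i$. Since $\gamma_j\le c$ and $\sum_{j\ne i}(p_j-p_j')=p_i'-p_i$, we obtain
\[
 C_k-C_k'\le (p_i'-p_i)c-p_i'\min\{c,\delta\}=p_i'(c-\delta)^+-p_ic.
\]
This is nonpositive if $c\le\delta$ or $p_i'=0$. In the remaining case we have $k\in K$ and $p_i'=\mu'c'-\theta\le\mu(c+\delta)-\theta$. Together with $p_i\ge\mu c-\theta$, this gives
\[
 C_k-C_k'\le(\mu(c+\delta)-\theta)(c-\delta)-(\mu c-\theta)c=\theta\delta-\mu\delta^2\le\theta\delta. \qedhere
\]
\end{proof}

The next lemma bounds the loss when the liar is the anchor.

\begin{lemma}\label{lem:loss}
We have $C_i=0$ and $C_i'\ge|K|\theta\delta$.
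\end{lemma}
\begin{proof}
A truthful anchor has a facility at its own location, so $C_i=0$. For the inequality we may assume $K\ne\emptyset$. Then not all reports are equal to $y$. Let $\mu$ and $p$ be given by~\eqref{eq:p} and~\eqref{eq:mu} for the profile $(y,\bx_{-i})$ with anchor $i$. Note that $p_i=0$. Writing $e_j=\min\{\delta,d(x_i,x_j)\}$, we have
\[
 C_i'=\sum_{j\ne i}p_je_j.
\]

Suppose first that $\mu\delta\ge2\theta$. Every $k\in K$ satisfies $e_k=\delta$ and $p_k\ge\mu\,d(y,x_k)-\theta\ge\mu\delta-\theta\ge\theta$. The statement follows.

Suppose next that $\mu\delta<2\theta$. We claim that
\begin{equation}\label{eq:each}
 (p_j-\theta)\delta\le 2p_je_j \qquad (j\ne i).
\end{equation}
This is clear if $p_j\le\theta$ or $e_j=\delta$. Otherwise $p_j>\theta$ and $e_j=d(x_i,x_j)$, and so
\[
 p_j-\theta=\mu\,d(y,x_j)-2\theta\le\mu(\delta+e_j)-2\theta\le\mu e_j.
\]
Multiplying by $\delta$ and using $\mu\delta<2\theta<2p_j$ proves~\eqref{eq:each}. Summing~\eqref{eq:each} over $j\neq i$ gives $2C_i'\ge(1-n\theta)\delta=2\delta/3$. Therefore $C_i'\ge\delta/3=n\theta\delta\ge|K|\theta\delta$.
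\end{proof}

\begin{theorem}\label{thm:sp}
The Truncated Proportional mechanism is strategyproof in every metric space.
\end{theorem}
\begin{proof}
The anchor is uniform on $N$ whatever the reports are. Hence the expected gain of agent $i$ from reporting $y$ is $\frac1n\sum_{k\in N}(C_k-C_k')$. The terms with $k\ne i$ sum to at most $|K|\theta\delta$ by Lemma~\ref{lem:gain}, and the term with $k=i$ is at most $-|K|\theta\delta$ by Lemma~\ref{lem:loss}.
\end{proof}

\subsection{A $\frac{10}{3}$-approximation for the social cost}

We need two lemmas. The first bounds the cost of a group of agents on the event that the second facility is opened inside the group.

\begin{lemma}\label{lem:group}
Fix an anchor, and let $c$ and $p$ be as in~\eqref{eq:p}. For every $B\subseteq N$ and $o\in M$,
\[
 \sum_{j\in B}p_j\sum_{i\in B}\min\{c_i,d(x_i,x_j)\}\le\Bigl(3+\frac{|B|}{3n}\Bigr)\sum_{i\in B}d(x_i,o).
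\]
\end{lemma}
\begin{proof}
Put $r_i=d(x_i,o)$. The terms with $i=j$ vanish. Take distinct $i,j\in B$, named so that $p_i\le p_j$, and put $\ell=d(x_i,x_j)$. By~\eqref{eq:lip} and~\eqref{eq:floor}, the two terms that belong to this pair satisfy
\begin{align*}
 p_j\min\{c_i,\ell\}+p_i\min\{c_j,\ell\}
 &\le(p_i+\mu\ell)\min\{c_i,\ell\}+p_i\ell\\
 &\le(2p_i+\mu c_i)\ell\\
 &\le(3p_i+\theta)\ell\\
 &\le(3p_i+\theta)r_j+(3p_j+\theta)r_i.
\end{align*}
The last step uses $\ell\le r_i+r_j$ and $p_i\le p_j$. After summing over all unordered pairs, the coefficient of each $r_j$ is at most $\sum_{i\in B}(3p_i+\theta)\le3+|B|\theta$.
\end{proof}

The second lemma is an elementary inequality. It will handle the event that both facilities are opened in the same optimal cluster.

\begin{lemma}\label{lem:ineq}
Let $0<\alpha\le1$ and $z\ge0$, and put $u=(4-\alpha)/3$. Let $q$ and $t$ be nonnegative random variables, each taking finitely many values, such that $q\le(t+\alpha z-\alpha/3)^+$. Then
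\[
 \bbE[q]\,(u-\bbE[q])-\bbE[q(\alpha z-t)^+]\le u\,\bbE[t]+\frac z6.
\]
\end{lemma}
\begin{proof}
Put $w=\alpha z$ and $v=\alpha(z-1/3)$. If $v\le0$, then $q\le t$, and the left-hand side is at most $u\,\bbE[q]\le u\,\bbE[t]$.

Hence assume $v>0$, so that $z>1/3$, and let $\pi=\min\{v,1/3\}$. We have
\begin{equation}\label{eq:pi}
 \pi^2\le z/6.
\end{equation}
Indeed, $\pi^2\le1/9\le z/6$ if $z\ge2/3$, and $\pi^2\le(z-1/3)^2\le z/6$ if $1/3<z<2/3$.

Since $\bbE[q](u-\bbE[q])\le(u-2\pi)\bbE[q]+\pi^2$, it suffices to show that
\begin{equation}\label{eq:point}
 q\bigl(u-2\pi-(w-t)^+\bigr)-ut+\pi^2\le\frac z6
\end{equation}
for all real numbers $t\ge0$ and $0\le q\le t+v$. The left-hand side is affine in $q$, and for $q=0$ the inequality follows from~\eqref{eq:pi}. Let $h(t)$ be the left-hand side for $q=t+v$. The function $h$ is convex on $[0,w]$ and has slope $-2\pi$ on $[w,\infty)$. Thus we only need to bound
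\[
 h(0)=v(u-2\pi-w)+\pi^2 \qquad\text{and}\qquad h(w)=vu-2\pi(w+v)+\pi^2.
\]

If $v\le1/3$, then $\pi=v$, and $h(w)=v(u-v-2w)\le v(u-v-w)=h(0)$. Using $u-v-w=4/3-2w$ and $w(4/3-2w)\le2/9$, we get
\[
 h(0)=\frac{z-1/3}{z}\cdot w\Bigl(\frac43-2w\Bigr)\le\frac29\cdot\frac{z-1/3}{z}
 =\frac z6-\frac{(z-2/3)^2}{6z}\le\frac z6.
\]

If $v>1/3$, then $\pi=1/3$. Since $w\ge v$ and $u\le4/3$, we have $h(w)\le\pi^2\le z/6$. Moreover $z>\frac13+\frac{1}{3\alpha}$ and $2\alpha(1-\alpha)\le1$, and hence
\[
 h(0)=v\Bigl(\frac{2(1-\alpha)}{3}-v\Bigr)+\frac19
 \le\frac{(1-\alpha)^2}{9}+\frac19
 \le\frac{1-\alpha}{18\alpha}+\frac19
 =\frac16\Bigl(\frac13+\frac1{3\alpha}\Bigr)\le\frac z6.
\]
This proves~\eqref{eq:point}.
\end{proof}

\begin{theorem}\label{thm:ratio}
Let $F$ be the output of the Truncated Proportional mechanism for a profile $\bx$ in any metric space. Then $\bbE[\SC(\bx,F)]\le\frac{10}{3}\,\OPT(\bx)$.
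\end{theorem}
\begin{proof}
If all agents share one location, the social cost is zero, so assume otherwise. Take arbitrary points $o_A,o_B\in M$, and put $r_i=d(x_i,\{o_A,o_B\})$. Let $A$ be the set of agents with $r_i=d(x_i,o_A)$, and let $B=N\setminus A$. Define
\[
 \alpha=\frac{|A|}{n},\qquad \beta=\frac{|B|}{n},\qquad R_A=\sum_{i\in A}r_i,\qquad R_B=\sum_{i\in B}r_i.
\]
It suffices to show that $\bbE[\SC(\bx,F)]\le\frac{10}3(R_A+R_B)$.

Condition on an anchor $k\in A$, and let $c$, $\mu$, and $p$ be as in~\eqref{eq:p}. Let $P=\sum_{j\in A}p_j$ be the probability that the second agent $j$ is also in $A$.

The agents of $A$ always pay at most $R_A+|A|r_k$ in total. If $j\in A$, they pay at most
\[
 R_A+|A|\min\{r_k,r_j\}=R_A+|A|r_k-|A|(r_k-r_j)^+.
\]
The agents of $B$ pay at most $\sum_{i\in B}c_i$ if $j\in A$, and their expected cost on the event $j\in B$ is bounded by Lemma~\ref{lem:group}. Therefore
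\begin{equation}\label{eq:cond}
 \bbE[\SC(\bx,F)\mid k]\le R_A+|A|r_k+\Bigl(3+\frac\beta3\Bigr)R_B+L,
\end{equation}
where
\[
 L=P\sum_{i\in B}c_i-|A|\sum_{j\in A}p_j(r_k-r_j)^+.
\]

We bound $L$ by Lemma~\ref{lem:ineq}. Put $u=(4-\alpha)/3=1+\beta/3$. By~\eqref{eq:floor},
\[
 \mu\sum_{i\in B}c_i\le\sum_{i\in B}(p_i+\theta)=1-P+\frac\beta3=u-P.
\]
Let $z=n\mu r_k$. For $j$ chosen uniformly from $A$, let $q=|A|p_j$ and $t=|A|\mu r_j$. From $c_j\le r_j+r_k$ and $|A|\theta=\alpha/3$ we obtain $q\le(t+\alpha z-\alpha/3)^+$. Also,
\[
 \bbE[q]=P,\qquad \bbE[t]=\mu R_A,\qquad
 \bbE[q(\alpha z-t)^+]=\mu|A|\sum_{j\in A}p_j(r_k-r_j)^+.
\]
Hence Lemma~\ref{lem:ineq} gives $\mu L\le u\mu R_A+z/6$, that is, $L\le(1+\beta/3)R_A+nr_k/6$. Substituting this into~\eqref{eq:cond}, we have
\[
 \bbE[\SC(\bx,F)\mid k]\le\Bigl(2+\frac\beta3\Bigr)R_A+\Bigl(\alpha+\frac16\Bigr)nr_k+\Bigl(3+\frac\beta3\Bigr)R_B
 \qquad(k\in A).
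\]
The same argument with $A$ and $B$ exchanged gives
\[
 \bbE[\SC(\bx,F)\mid k]\le\Bigl(2+\frac\alpha3\Bigr)R_B+\Bigl(\beta+\frac16\Bigr)nr_k+\Bigl(3+\frac\alpha3\Bigr)R_A
 \qquad(k\in B).
\]

Now average over $k\in N$. Since $\alpha+\beta=1$, the coefficient of $R_A$ is
\[
 \alpha\Bigl(2+\frac\beta3\Bigr)+\Bigl(\alpha+\frac16\Bigr)+\beta\Bigl(3+\frac\alpha3\Bigr)
 =3+\frac16+\frac{2\alpha\beta}{3}\le\frac{10}{3}.
\]
By symmetry, $R_B$ has the same coefficient.
\end{proof}

\section{Lower bounds}\label{sec:lower}

Call an instance of Mechanism~\ref{mech:frame} \emph{radial} if $p$ depends only on the anchor and on the vector $(c_1,\dots,c_n)$, and if relabeling the agents relabels $p$ in the same way. Call it \emph{stagewise strategyproof} if it remains strategyproof when the anchor is fixed to any particular agent. The Proportional mechanism is radial and stagewise strategyproof~\cite{lswz}. The Truncated Proportional mechanism is radial, and the following theorem shows that it had to give up the second property.

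Let $T$ be the tree metric obtained by gluing countably many half-lines, called \emph{legs}, at their origins. The \emph{depth} of a point of $T$ is its distance from the origin.

\begin{theorem}\label{thm:barrier}
Every radial and stagewise strategyproof mechanism has approximation ratio at least $4$ on $T$.
\end{theorem}
\begin{proof}
Suppose that such a mechanism has a finite ratio $\rho$. Fix $m\ge1$, let $n$ be large, and put $D=n^2$. For $\ell\in\{m,m+1\}$, consider the distance vector in which $\ell$ \emph{far} agents are at distance $D$ from the anchor and the other $n-\ell-1$ \emph{near} agents are at distance $2$. Let $\pi_\ell$ be the probability of drawing a given near agent, and let $\omega_\ell$ be the probability of not drawing any far agent.

We first derive a constraint from strategyproofness. Realize the vector for $\ell=m$ with all agents on different legs, the anchor and the near agents at depth $1$, and the far agents at depth $D-1$. Move one near agent outward along its leg, and let $g(c)$ be the probability that it is drawn when its distance from the anchor is $c\ge2$. No other agent is closer to it than the anchor, so its truthful cost is $c-g(c)c$. If it instead reports the point of its leg at distance $sc$ from the anchor, where $1<s<2$, its cost is $c-g(sc)(2-s)c$. Hence
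\[
 g(sc)\le\frac{g(c)}{2-s}.
\]
Applying this $J$ times with $s=(D/2)^{1/J}$ and letting $J\to\infty$, we get $g(D)\le g(2)D/2$. Here $g(2)=\pi_m$ and $g(D)=(1-\omega_{m+1})/(m+1)$. Therefore
\begin{equation}\label{eq:omega}
 \omega_m\ge(n-m-1)\pi_m\ge\frac{2(n-m-1)(1-\omega_{m+1})}{(m+1)D}.
\end{equation}

We next use the approximation ratio. Place $n-\ell$ agents at depth $1$ on different legs, and place $\ell$ agents together at depth $D-1$ on another leg. Facilities at the origin and at the distant point show that $\OPT\le n-\ell$. With probability $(n-\ell)/n$ the anchor has depth $1$, and the distance vector is the one above. In that case at least $n-\ell-2$ agents of depth $1$ pay $2$ each, and with probability $\omega_\ell$ all far agents pay $D$ each. Hence
\begin{equation}\label{eq:rho}
 \rho n\ge2(n-\ell-2)+\omega_\ell\,\ell D \qquad(\ell\in\{m,m+1\}).
\end{equation}
For $\ell=m+1$, this shows that $\omega_{m+1}\to0$ as $n\to\infty$. Substituting~\eqref{eq:omega} into~\eqref{eq:rho} for $\ell=m$ and letting $n\to\infty$, we obtain $\rho\ge2+2m/(m+1)$. Since $m$ is arbitrary, $\rho\ge4$.
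\end{proof}

Finally, we show that Theorem~\ref{thm:ratio} cannot be improved by much without changing the mechanism.

\begin{proposition}\label{prop:example}
The approximation ratio of the Truncated Proportional mechanism on the line is at least $422/135>3.12$.
\end{proposition}
\begin{proof}
Place $2m$ agents at $0$, place $m$ agents at $1$, and place one agent at $2$. Then $\OPT\le1$. As $m\to\infty$, we have $m\theta\to1/9$.

If the anchor is at $0$, then~\eqref{eq:mu} gives $m\mu\to10/9$. The agent at $2$ is drawn with probability $2\mu-\theta$, and the social cost is then $m$. Otherwise the social cost is $1$. Thus the expected cost tends to $1+19/9=28/9$.

If the anchor is at $1$, then the second agent is uniform among the $2m+1$ agents located elsewhere. The expected cost is $4m/(2m+1)$, which tends to $2$.

If the anchor is at $2$, then $m\mu\to4/15$, and the second facility is opened at $1$ with probability $m(\mu-\theta)\to7/45$. The social cost is $2m$ in that case and $m$ otherwise. Thus the expected cost is $(52/45+o(1))m$.

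The three cases have probabilities $2m/n$, $m/n$, and $1/n$, where $n=3m+1$. Hence the expected social cost tends to
\[
 \frac23\cdot\frac{28}{9}+\frac13\cdot2+\frac13\cdot\frac{52}{45}=\frac{422}{135}. \qedhere
\]
\end{proof}

\end{document}
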